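\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tr{\operatorname{tr}}

\title{Generalised hexagons of order $(s,s^3)$\\ have no non-trivial $m$-ovoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how evenly a set of points can meet the lines of a generalised hexagon of order
$(s,s^3)$, $s\geq 2$. We show that the Euclidean representation of any such hexagon
satisfies an identity of degree four. It follows that no non-trivial set of points meets
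all lines in the same number $m$ of points. The identity also excludes approximate
$m$-ovoids: if a set has on average $m\leq\frac{s+1}{2}$ points on a line, then some line
deviates from this average by at least $\frac16m^{1/4}$. For large $s$, it improves the
Hoffman bound on cocliques by a constant factor.
\end{abstract}

\section{Introduction}

All geometries in this paper are finite. A \emph{generalised $2d$-gon} of order $(s,t)$ is
a point-line geometry with $s+1$ points on each line and $t+1$ lines through each point,
whose incidence graph has diameter $2d$ and girth $4d$. When $s,t\geq 2$ and $d\geq2$, the
Feit--Higman theorem leaves only quadrangles, hexagons and octagons. Quadrangles and
octagons satisfy Higman's inequality $t\leq s^2$, and hexagons satisfy the inequality
$t\leq s^3$ of Haemers and Roos \cite{HR}; see \cite[Section 6.5]{BCN}. A polygon attaining
its bound is called \emph{extremal}. The known extremal hexagons are the dual twisted
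triality hexagons, one for each prime power $s$.

An \emph{$m$-ovoid} is a set of points meeting every line in exactly $m$ points. It is
\emph{trivial} if $m=0$ or $m=s+1$, and it is a \emph{hemisystem} if $m=\frac{s+1}{2}$. The
question of which $m$ occur in an extremal polygon goes back to Segre \cite{Segre}. In an
extremal quadrangle, every non-trivial $m$-ovoid is a hemisystem, by a result of Cameron,
Goethals and Seidel \cite{CGS2}, and Cossidente and Penttila \cite{CP} constructed
hemisystems for all odd prime powers $s$. Bamberg and Lansdown \cite{BL} proved that
extremal octagons have no non-trivial $m$-ovoids. Both restrictions follow from the
vanishing of a Krein parameter, as do similar results on dual polar spaces \cite{BLL,BL}.

For extremal hexagons this Krein parameter is not zero, and less was known. De Bruyn and
Vanhove \cite[Corollary 3.19]{DBV} showed that they have no $1$-ovoids. A preprint of
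Bamberg \cite{Bamberg} states that the dual twisted triality hexagons have no non-trivial
$m$-ovoids, leaving aside an isolated case with $s=3$. We answer the question for all $m$
and all extremal hexagons, without using either of these results.

\begin{theorem}\label{main}
A generalised hexagon of order $(s,s^3)$, $s\geq 2$, has no non-trivial $m$-ovoid.
\end{theorem}

In fact, no set of points is even close to being a non-trivial $m$-ovoid. To our knowledge,
the next two theorems are new also for the dual twisted triality hexagons.

\begin{theorem}\label{deviation}
Let $S$ be a set of points in a generalised hexagon of order $(s,s^3)$, $s\geq2$, and let
$m$ be the average number of points of $S$ on a line. Then some line $\ell$ satisfies
$$
\bigl||S\cap\ell|-m\bigr|\geq\tfrac16\min(m,s+1-m)^{1/4}.
$$
\end{theorem}

A \emph{coclique}, or partial distance-$2$ ovoid, is a set of pairwise non-collinear points.
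If there are $v$ points, then the Hoffman bound on the size of a coclique is
$\frac{v}{s+1}$. The result of De Bruyn and Vanhove says that this bound is not attained.

\begin{theorem}\label{coclique}
A coclique in a generalised hexagon of order $(s,s^3)$ with $v$ points has size at most
$$
\left(\frac{5+\sqrt5}{10}+O(s^{-1})\right)\frac{v}{s+1},
$$
where the implied constant is absolute. In particular, the collinearity graph has chromatic
number at least $\frac{5-\sqrt5}{2}s-O(1)$.
\end{theorem}

The two constants here are $0.7236\ldots$ and $1.3819\ldots$.

Our proofs take place in the \emph{Euclidean representation} of the collinearity graph for
its smallest eigenvalue. The points become unit vectors in a space $V$ of dimension
$s^5-s^3+s$, and points at distance $i$ have dot product $(-\frac1s)^i$. The space $V$
carries a commutative product $\ast$, the Norton product \cite{CGS1}. The argument has three
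steps:
\begin{itemize}
\item Step 1: From the Gram matrix of the neighbourhood of a point $x$, we find all
eigenvalues of multiplication by $x$.
\item Step 2: Using these eigenvalues, we compute the Gram matrix of two quartic forms on
$V$. It turns out to be singular, which gives, for all $u\in V$,
$$
\sum_y(y\cdot u)^4=\frac{3(s+1)}{s^5}\left(|u\ast u|^2+s^3|u|^4\right).
$$
\item Step 3: We deduce that a non-zero function $y\mapsto y\cdot u$ is far from taking
only two values. A non-trivial $m$-ovoid would give such a function with exactly two values.
\end{itemize}

Step 1 expresses the known additional regularity of extremal hexagons \cite{HR,DB}, and it is
closely related to Terwilliger's formula for the Norton product of a $Q$-polynomial
distance-regular graph \cite{Ter}; we include a short direct proof. Gram matrices of quartic
forms were used by Bondarenko, Prymak and Radchenko \cite{BPR} to count $4$-cliques in
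strongly regular graphs. For $s=2$, the product is the traceless product of the Albert
algebra, and a quartic identity for this case appears in the work of H\"ohn \cite{Hoehn}.

The paper is organised as follows. Section 2 collects the standard facts that we need.
Sections 3 and 4 contain Steps 1 and 2. As a by-product, we show in Section 4 that the
points opposite a given point form an orthogonal array of strength four. Theorems
\ref{main}, \ref{deviation} and \ref{coclique} are proved in Sections 5, 6 and 7,
respectively. We end with two questions in Section 8.

\section{Preliminaries}

\subsection{Generalised hexagons}

Throughout, we fix a generalised hexagon of order $(s,t)$, where $s\geq2$ and $t=s^3$. Let
$G$ be its collinearity graph, which we identify with the set of points, and let $A$ be the
adjacency matrix of $G$. We write $G_i(x)$ for the set of points at distance $i$ from $x$.
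The points of $G_3(x)$ are \emph{opposite} $x$.

The following facts can be found in \cite[Section 6.5]{BCN}. Every line has a unique point
nearest to a given point $x$, and its other points are one step further from $x$. Points at
distance two have a unique common neighbour. The graph $G$ is distance-regular of diameter
three, with
$$
|G_1(x)|=s^4+s,\qquad |G_2(x)|=s^8+s^5,\qquad |G_3(x)|=s^9,
$$
and so it has $v=(s+1)(s^8+s^4+1)$ vertices. Its eigenvalues are
$$
s(t+1),\qquad s-1+s^2,\qquad s-1-s^2,\qquad -t-1.
$$
The last of these has multiplicity $n=s^5-s^3+s$ and cosine sequence $(-\frac1s)^i$,
$0\leq i\leq 3$.

Let $U$ be the $(-t-1)$-eigenspace of $A$, viewed as a space of real functions on $G$. We
write $E$ for the orthogonal projection onto $U$. The matrix $M=A+(t+1)I$ has kernel $U$,
and for any function $g$ on $G$ we have
\begin{equation}\label{M}
(Mg)(x)=\sum_{\ell\ni x}\ \sum_{y\in\ell}g(y).
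\end{equation}

\subsection{Euclidean representation}

By \cite[Section 4.1B]{BCN}, the entry of $\frac vnE$ at a pair of points at distance $i$ is
$(-\frac1s)^i$. Hence we can identify the points with unit vectors spanning $V=\RR^n$, so
that
$$
x\cdot y=\left(-\tfrac1s\right)^i\quad\text{for }y\in G_i(x).
$$
The elements of $U$ are exactly the functions $f_u(y)=y\cdot u$, $u\in V$. Let us set
$$
\gamma=\frac{s^3+1}{s^3},\qquad
F=\frac vn=\frac{(s+1)(s^4+s^2+1)}{s}=\gamma s^2(s^2+s+1).
$$
Since $E$ annihilates the constants and $E^2=E$, we have
\begin{equation}\label{frame}
\sum_{y\in G}y=0,\qquad \sum_{y\in G}(y\cdot u)y=Fu\quad\text{for all }u\in V.
\end{equation}
Also, every distance matrix of $G$ acts on $U$ as a scalar. Therefore the sum of the
vectors in $G_i(x)$ is a multiple of $x$.

\begin{lemma}\label{moments}
For $x\in G$, we have $\sum_y(x\cdot y)^3=\gamma s(s-1)$ and $\sum_y(x\cdot y)^4=3\gamma$.
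\end{lemma}

\begin{proof}
Grouping the points by their distance from $x$, the first sum is
$1-(s+s^{-2})+(s^2+s^{-1})-1$, and the second is $1+(1+s^{-3})+(1+s^{-3})+s^{-3}$.
\end{proof}

\subsection{The Norton product}

\begin{definition}
For $u,w\in V$, let
$$
u\ast w=\frac1\gamma\sum_{y\in G}(y\cdot u)(y\cdot w)y.
$$
We denote by $L_u$ the linear map $w\mapsto u\ast w$.
\end{definition}

The trilinear form $T(u,w,z)=(u\ast w)\cdot z$ is symmetric. In particular, each $L_u$ is
self-adjoint. We set $c=s(s-1)$ and $\tau=s^3(s^3-1)$.

\begin{lemma}\label{traces}
For $x\in G$ and $u,w\in V$, we have
$$
x\ast x=cx,\qquad \tr L_u=0,\qquad \tr(L_uL_w)=\tau\,u\cdot w.
$$
\end{lemma}

\begin{proof}
The vector $x\ast x$ is a linear combination of the sums of the sets $G_i(x)$, and so it is
a multiple of $x$. The multiple is $c$, by Lemma \ref{moments}. Next,
$\tr L_u=\gamma^{-1}\sum_y y\cdot u=0$ by \eqref{frame}. Finally,
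$$
\tr(L_uL_w)=\frac1\gamma\sum_y(y\cdot u)T(w,y,y)
=\frac c\gamma\sum_y(y\cdot u)(y\cdot w)=\frac{cF}{\gamma}\,u\cdot w,
$$
and $cF/\gamma=\tau$.
\end{proof}

\section{Local structure of $G$}

Fix a point $x$. For $y\in G_1(x)$, let $y'=y+\frac1sx$ be the projection of $y$ onto
$x^\perp$. Let $B_x$ be the span of these vectors $y'$, and let $W_x$ be the orthogonal
complement of $\RR x\oplus B_x$ in $V$. Thus $W_x$ consists of the vectors orthogonal to $x$
and to all neighbours of $x$.

\begin{lemma}\label{local}
We have $\dim B_x=(s-1)(t+1)$ and $\dim W_x=s^4(s-1)$. The orthogonal projection onto $B_x$
is given by
$$
P_xu=\frac{s}{s+1}\sum_{y\in G_1(x)}(y'\cdot u)y'.
$$
\end{lemma}

\begin{proof}
For $y,z\in G_1(x)$, we have $y'\cdot z'=y\cdot z-s^{-2}$. If $y$ and $z$ lie on different
lines through $x$, then they are at distance two, and so $y'\cdot z'=0$. The $s$ vectors
$y'$ coming from one line have Gram matrix $\frac{s+1}{s}(I-\frac1sJ)$, where $J$ is the
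all-one matrix. This is $\frac{s+1}{s}$ times a projection of rank $s-1$, which gives the
claims about $B_x$ and $P_x$. Lastly, $n-1-(s-1)(s^3+1)=s^4(s-1)$.
\end{proof}

We can now describe multiplication by $x$ completely.

\begin{proposition}\label{spectrum}
The map $L_x$ acts as the scalar $c$ on $\RR x$, as $-s$ on $B_x$, and as $1$ on $W_x$.
\end{proposition}

\begin{proof}
Let $D$ be the map acting as stated. For $y\in G_1(x)$, Lemma \ref{traces} gives
$T(x,y,y)=T(x,x,y)=-c/s$. Hence
$$
T(x,y',y')=-\frac cs-\frac{2c}{s^2}+\frac{c}{s^2}=-\frac{c(s+1)}{s^2}.
$$
Summing over the $s(t+1)$ neighbours of $x$ and using Lemma \ref{local}, we obtain
$$
\tr(L_xP_x)=-c(t+1)=-s\dim B_x.
$$
Since $\tr L_x=0$ and $L_xx=cx$, the diagonal block of $L_x$ on $W_x$ has trace
$ct=\dim W_x$. So on each of the three subspaces the diagonal blocks of $L_x$ and $D$ have
the same trace. As $D$ is scalar on these subspaces, it follows that $\tr(L_xD)=\tr D^2$.
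Furthermore,
$$
\tr D^2=s^2(s-1)^2+s^2(s-1)(s^3+1)+s^4(s-1)=s^3(s^3-1)=\tr L_x^2,
$$
again by Lemma \ref{traces}. Therefore $\tr\bigl((L_x-D)^2\bigr)=0$. Since $L_x-D$ is
self-adjoint, it is zero.
\end{proof}

\begin{corollary}\label{cube}
For $x\in G$, we have $\tr L_x^3=-s^4(s-1)(s^2-s+1)$.
\end{corollary}

\begin{proof}
The trace equals $s^3(s-1)^3-s^3(s-1)(s^3+1)+s^4(s-1)$.
\end{proof}

\section{The quartic identity}

Consider the following three symmetric $4$-linear forms on $V$:
\begin{align*}
Q(u_1,u_2,u_3,u_4)&=\sum_{y\in G}(y\cdot u_1)(y\cdot u_2)(y\cdot u_3)(y\cdot u_4),\\
Y(u_1,u_2,u_3,u_4)&=(u_1\ast u_2)\cdot(u_3\ast u_4)+(u_1\ast u_3)\cdot(u_2\ast u_4)
+(u_1\ast u_4)\cdot(u_2\ast u_3),\\
Z(u_1,u_2,u_3,u_4)&=(u_1\cdot u_2)(u_3\cdot u_4)+(u_1\cdot u_3)(u_2\cdot u_4)
+(u_1\cdot u_4)(u_2\cdot u_3).
\end{align*}
We view them as elements of the Euclidean space $V^{\otimes4}$, whose inner product we denote
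by $(\cdot,\cdot)$.

\begin{lemma}\label{gram}
We have $(Q,Q)=3\gamma v$, $(Q,Y)=3c^2v$, $(Q,Z)=3v$, and
$$
(Z,Z)=3n(n+2),\qquad (Y,Z)=6n\tau,\qquad (Y,Y)=3n\tau^2-6ns^6(s^3-1)(s^2-s+1).
$$
\end{lemma}

\begin{proof}
For any $4$-linear form $X$, we have $(Q,X)=\sum_yX(y,y,y,y)$. So the first three values
follow from Lemmas \ref{moments} and \ref{traces}.

Let $e_1,\ldots,e_n$ be an orthonormal basis of $V$. For a symmetric form $X$, we have
$(X,Z)=3\sum_{i,j}X(e_i,e_i,e_j,e_j)$. This gives $(Z,Z)=3(n^2+2n)$ and
$$
(Y,Z)=3\Bigl|\sum_ie_i\ast e_i\Bigr|^2+6\sum_{i,j}|e_i\ast e_j|^2.
$$
The first term is zero, because $(\sum_ie_i\ast e_i)\cdot u=\tr L_u=0$ for all $u$. The
second term is $6\sum_i\tr L_{e_i}^2=6n\tau$.

Now write $T_{ijk}=T(e_i,e_j,e_k)$. Each of the three summands of $Y$ has square length
$$
\sum_{p,q}\Bigl(\sum_{i,j}T_{ijp}T_{ijq}\Bigr)^2
=\sum_{p,q}\bigl(\tr(L_{e_p}L_{e_q})\bigr)^2=n\tau^2.
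$$
Any two different summands have inner product
$$
K=\sum_{i,j,k,l,p,q}T_{ijp}T_{klp}T_{ikq}T_{jlq}
=\sum_{i,j,p}T_{ijp}\tr(L_{e_i}L_{e_j}L_{e_p})=\frac1\gamma\sum_{y\in G}\tr L_y^3.
$$
In the last step we substituted
$T_{ijp}=\gamma^{-1}\sum_y(y\cdot e_i)(y\cdot e_j)(y\cdot e_p)$. Since
$v/\gamma=ns^2(s^2+s+1)$, Corollary \ref{cube} yields $K=-ns^6(s^3-1)(s^2-s+1)$. It remains
to note that $(Y,Y)=3n\tau^2+6K$.
\end{proof}

\begin{theorem}\label{identity}
We have $Q=\dfrac{s+1}{s^5}\,(Y+s^3Z)$.
\end{theorem}

\begin{proof}
Let $R=Y+s^3Z$ and $\lambda=\frac{s^5}{s+1}$. Then $c^2+s^3=s^2(s^2-s+1)=\lambda\gamma$, and
so Lemma \ref{gram} gives
$$
(Q,R)=3vs^2(s^2-s+1)=\lambda(Q,Q).
$$
The same lemma gives
\begin{align*}
\frac{(R,R)}{3ns^6}&=(s^3-1)^2-2(s^3-1)(s^2-s+1)+4(s^3-1)+(s^5-s^3+s+2)\\
&=s^6-s^5+2s^4-s^3+2s^2-s+1\\
&=(s^4+s^2+1)(s^2-s+1).
\end{align*}
As $v=n(s+1)(s^4+s^2+1)/s$, this says that $(R,R)=\lambda(Q,R)$. Hence
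$$
(R-\lambda Q,R-\lambda Q)=(R,R)-2\lambda(Q,R)+\lambda^2(Q,Q)=0,
$$
and so $R=\lambda Q$.
\end{proof}

The identity has the following combinatorial consequence, which is not needed in the later
sections. It says that the points opposite $x$, recorded by their nearest points on the
$t+1$ lines through $x$, form an orthogonal array of strength four over $s$ symbols.

\begin{corollary}
Let $z_1,z_2,z_3,z_4$ be neighbours of $x$ on four different lines through $x$. Then exactly
$s^5$ points opposite $x$ are at distance two from every $z_i$.
\end{corollary}

\begin{proof}
Note that $y\cdot z_i'=0$ whenever $x$ is the point of the line $xz_i$ nearest to $y$. Hence,
if $y$ is not opposite $x$, then $y\cdot z_i'\neq0$ for at most one $i$. It also follows that
$z_j'\in W_{z_i}$ for $j\neq i$. Since $z_j'\in B_x$, Proposition \ref{spectrum} gives
$z_i'\ast z_j'=z_j'+\frac1s(-sz_j')=0$. Recall also that $z_i'\cdot z_j'=0$. By \eqref{frame},
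the definition of $\ast$ and Theorem \ref{identity}, we conclude that
$$
\sum_{y\in G_3(x)}\prod_{i\in H}y\cdot z_i'=\sum_{y\in G}\prod_{i\in H}y\cdot z_i'=0
$$
for every $H\subseteq\{1,2,3,4\}$ with $|H|\geq2$.

For $y\in G_3(x)$, we have $y\cdot z_i'=\frac{s+1}{s^3}(\epsilon_i(y)-\frac1s)$, where
$\epsilon_i$ is the characteristic function of $G_2(z_i)$. As $|G_2(z_i)\cap G_3(x)|=(st)^2=s^8$,
the sum over $G_3(x)$ above also vanishes when $|H|=1$. Expanding
$\prod_i\bigl((\epsilon_i-\frac1s)+\frac1s\bigr)$ and summing over $G_3(x)$ now gives
$s^9/s^4=s^5$.
\end{proof}

\section{Eliminating $m$-ovoids}

We now translate Theorem \ref{identity} into the language of functions. For functions on
$G$, we use the inner product $\la f,g\ra=\frac1v\sum_xf(x)g(x)$ and the corresponding norm
$\|\cdot\|$. Products and powers of functions are taken pointwise. Let $\hat U$ be the sum of
$U$ and the space of constant functions.

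\begin{proposition}\label{squares}
For every $f\in U$, we have
$$
\|f^2\|^2=3\kappa\|f\|^4+3\,\frac{s^2+s+1}{s^2-s+1}\,\|E(f^2)\|^2,
\qquad\text{where }\kappa=\frac{s^4-s^2+1}{s^4+s^2+1}.
$$
\end{proposition}

\begin{proof}
Let $f=f_u$. By Theorem \ref{identity},
$$
\|f^2\|^2=\frac{3(s+1)}{s^5v}\left(|u\ast u|^2+s^3|u|^4\right).
$$
By \eqref{frame}, we have $|w|^2=n\|f_w\|^2$ for all $w\in V$. Also,
$E(f^2)(x)=\frac1F\sum_y(x\cdot y)(y\cdot u)^2$, that is, $E(f^2)=\frac\gamma Ff_{u\ast u}$.
Hence $|u|^4=n^2\|f\|^4$ and $|u\ast u|^2=ns^4(s^2+s+1)^2\|E(f^2)\|^2$. Substituting these
values and $v=nF$ gives the claim.
\end{proof}

Thus, the square of a non-zero function from $U$ makes a large angle with $\hat U$.

\begin{corollary}\label{angle}
If $f\in U$ and $z\in\hat U$, then $\|f^2-z\|^2\geq\left(1-\frac{1}{3\kappa}\right)\|z\|^2$.
Here $1-\frac1{3\kappa}$ equals $\frac6{13}$ for $s=2$, and it exceeds $\frac9{16}$ for
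$s\geq3$.
\end{corollary}

\begin{proof}
The projection of $f^2$ onto $\hat U$ has square norm $\|f\|^4+\|E(f^2)\|^2$. Since
$\kappa<1$, this is at most $\frac1{3\kappa}\|f^2\|^2$, by Proposition \ref{squares}. Hence
$$
\|f^2-z\|^2\geq\|f^2\|^2-\frac{2}{\sqrt{3\kappa}}\|f^2\|\|z\|+\|z\|^2
\geq\left(1-\frac1{3\kappa}\right)\|z\|^2.
$$
Finally, $\kappa$ increases with $s$, and it equals $\frac{13}{21}$ for $s=2$ and
$\frac{73}{91}$ for $s=3$.
\end{proof}

Let us fix the notation for the rest of the paper. Let $S$ be a set of points with
characteristic function $\chi$ and density $\delta=|S|/v$. Then $m=(s+1)\delta$ is the
average number of points of $S$ on a line. We set $g=\chi-\delta$ and
$\sigma=\|g\|$, so that $\sigma^2=\delta(1-\delta)$. From $\chi^2=\chi$ we get
\begin{equation}\label{two values}
g^2=\sigma^2+(1-2\delta)g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S$ is an $m$-ovoid. Then $g$ sums to zero on every line, and so $g\in U$ by
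\eqref{M}. Now \eqref{two values} shows that $g^2\in\hat U$. Corollary \ref{angle} with $f=g$
and $z=g^2$ gives $g=0$. Hence $S$ is trivial.
\end{proof}

\section{Approximate $m$-ovoids}

For a general set $S$, the function $g$ is not in $U$. We write
$$
g=f+\eta,\qquad\text{where }f=Eg.
$$
Then $\eta$ lies in the sum $U'$ of the eigenspaces of $A$ for the eigenvalues
$s-1\pm s^2$. Since our identity has degree four, we need to bound $\|\eta^2\|$, and not
only $\|\eta\|$.

\subsection{The error term}

For a line $\ell$, let $d(\ell)=|S\cap\ell|-m=\sum_{y\in\ell}g(y)$. Let $\Delta$ be the
maximum of $|d(\ell)|$ and let $\omega$ be the average of $d(\ell)^2$, both taken over all
lines. For a point $x$, let $h(x)$ be the average of $d(\ell)$ over the lines through $x$.
By \eqref{M},
$$
h=\frac{Mg}{t+1}=\frac{M\eta}{t+1}\in U'.
$$
Clearly, $|h|\leq\Delta$ everywhere. The next lemma controls the difference $\rho=\eta-h$.

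\begin{lemma}\label{error}
Suppose that $s\geq3$. Then the following hold:
\begin{enumerate}
\item[(a)] $\|\eta\|^2\leq\omega/s$;
\item[(b)] $\dfrac{s^3-s^2+s}{s^3+1}\,\omega\leq(s+1)\|h\|^2\leq\dfrac{s^3+s^2+s}{s^3+1}\,\omega$;
\item[(c)] $\|\rho\|\leq\|h\|/s$, and $|\rho|\leq s\Delta$ everywhere. In particular,
$\|\rho^2\|\leq\Delta\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $v(t+1)/(s+1)$ lines, and so \eqref{M} gives
$$
\la\eta,M\eta\ra=\la g,Mg\ra=\frac1v\sum_\ell d(\ell)^2=\frac{t+1}{s+1}\,\omega.
$$
The eigenvalues of $M$ on $U'$ are $s^3+s\pm s^2$, and the smaller one equals
$s(t+1)/(s+1)$. This gives (a). It also gives (b), since $\|M\eta\|^2$ lies between the
products of $\la\eta,M\eta\ra$ with these two eigenvalues.

On the eigenspace of $A$ for $\theta=s-1\pm s^2$, the component of $\rho$ is
$-\theta/(\theta+t+1)$ times the component of $h$. The two factors are
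$$
-\frac{s^2+s-1}{s(s^2+s+1)}\qquad\text{and}\qquad\frac1s.
$$
Hence $\|\rho\|\leq\|h\|/s$. Comparing the factors on both eigenspaces, we also see that
$$
\rho=-\frac{s+1}{s^2(s^2+s+1)}\left(Ah-\Bigl(s-\frac1{s+1}\Bigr)h\right).
$$
As $G$ has valency $s^4+s$, it follows that
$$
|\rho|\leq\frac{(s+1)(s^4+2s)}{s^2(s^2+s+1)}\,\Delta
=\frac{s^4+s^3+2s+2}{s^4+s^3+s^2}\,s\Delta\leq s\Delta,
$$
because $2s+2\leq s^2$ for $s\geq3$.
\end{proof}

\subsection{Proof of Theorem \ref{deviation}}

Let $\mu=\min(m,s+1-m)$. We may assume that $\mu>0$. By Theorem \ref{main}, two lines meet
$S$ in different numbers of points, and so $\Delta\geq\frac12$. This suffices if $s=2$, since
then $\mu\leq\frac32$. So let $s\geq3$.

We have $\omega\leq\Delta^2$. Hence Lemma \ref{error} gives $\|\eta\|\leq\Delta/\sqrt s$ and
$\|h\|\leq\frac54\Delta/\sqrt s$. Since $\eta^2\leq2h^2+2\rho^2$, it also gives
$$
\|\eta^2\|\leq2\|h^2\|+2\|\rho^2\|\leq4\Delta\|h\|\leq\frac{5\Delta^2}{\sqrt s}.
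$$

Let $z=\sigma^2+(1-2\delta)f\in\hat U$. Expanding $f^2=(g-\eta)^2$ and using
\eqref{two values}, we find that
$$
f^2-z=(1-2\chi)\eta+\eta^2.
$$
As $1-2\chi$ takes only the values $\pm1$, Corollary \ref{angle} implies that
$\frac34\|z\|\leq\|\eta\|+\|\eta^2\|$. On the other hand, $\|f\|^2\leq\sigma^2\leq\frac14$, and so
$$
\|z\|^2=\sigma^4+(1-4\sigma^2)\|f\|^2\geq(1-3\sigma^2)\|f\|^2\geq\tfrac14\|f\|^2.
$$
Since $\|f\|\geq\sigma-\|\eta\|$, we obtain $\frac38(\sigma-\|\eta\|)\leq\|\eta\|+\|\eta^2\|$.
Using $\Delta\leq2\Delta^2$, this gives
$$
\sigma\sqrt s\leq\tfrac{11}{3}\Delta+\tfrac{40}{3}\Delta^2\leq\tfrac{62}{3}\Delta^2.
$$
Finally, $s\sigma^2\geq\frac{s\mu}{2(s+1)}\geq\frac38\mu$. Therefore
$\Delta^4\geq\frac38\left(\frac3{62}\right)^2\mu>\mu/6^4$, as claimed. \qed

\section{Cocliques}

In this section we prove Theorem \ref{coclique}. Let $S$ be a coclique, so that every line
meets $S$ in at most one point. We write $\alpha=m=(s+1)|S|/v$ and $\beta=1-\alpha$. We may
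assume that $s\geq3$ and $\alpha\geq\frac12$. Then $d(\ell)\in\{\beta,-\alpha\}$ for all
lines, $\Delta\leq\alpha$ and $\omega=\alpha\beta$.

Since $S$ has density of order $1/s$, it is convenient to rescale averages. For a function
$\phi$ on $G$, we set
$$
[\phi]=\frac{s+1}{v}\sum_{x\in G}\phi(x).
$$
Then $[\chi]=\alpha$. We write $a\approx b$ if $a-b=O(s^{-1})$. All implied constants are
absolute.

We approximate $f$ by the bounded function $\psi=\chi-h$. Note that $-\alpha\leq h\leq\beta$
everywhere, and $h=\beta$ on $S$. Hence
\begin{equation}\label{range}
\psi=\alpha\text{ on }S,\qquad -\beta\leq\psi\leq\alpha\text{ on }G.
\end{equation}

\begin{lemma}\label{approx}
We have $[f^2]\approx[\psi^2]\approx\alpha^2$, $[f^3]\approx[\psi^3]$, and
$[f^4]\leq[\psi^4]+\alpha^3\beta+O(s^{-1})$.
\end{lemma}

\begin{proof}
By Lemma \ref{error}(b), $[h^2]\approx\alpha\beta$. So
$[\psi^2]=\alpha-2\alpha\beta+[h^2]\approx\alpha^2$.

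Let $\phi=\psi-\delta=g-h$. Then $|\phi|\leq1$, $[\phi]=0$ and $[\phi^2]\leq[\psi^2]=O(1)$.
Since $\delta=O(s^{-1})$ and $[1]=s+1$, expanding $(\phi+\delta)^j$ gives
$[\psi^j]\approx[\phi^j]$ for $j=2,3,4$.

Now $f=\phi-\rho$. By Lemma \ref{error}(c), we have $[\rho^2]=O(s^{-2})$ and
$[|\rho|^3]\leq s[\rho^2]=O(s^{-1})$. By the Cauchy--Schwarz inequality, also
$[|\phi\rho|]=O(s^{-1})$. Expanding $(\phi-\rho)^j$ and using $|\phi|\leq 1$, we get
$$
[f^2]\approx[\phi^2],\qquad [f^3]\approx[\phi^3],\qquad [f^4]\approx[\phi^4]+[\rho^4].
$$
Lastly, Lemma \ref{error}(c) gives $[\rho^4]\leq\alpha^2[h^2]\approx\alpha^3\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coclique}]
Let $X=[\psi^3]$, and note that $X=O(1)$. By \eqref{range}, the function $\psi^2(\psi+\beta)$
is non-negative, and it equals $\alpha^2$ on $S$. Hence $X+\beta[\psi^2]\geq\alpha^3$, and so
$$
X=\alpha^2(\alpha-\beta)+\xi,\qquad\text{where }\xi\geq-O(s^{-1}).
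$$
Similarly, $\psi^2(\alpha-\psi)(\psi+\beta)\geq0$ implies that
$[\psi^4]\leq(\alpha-\beta)X+\alpha\beta[\psi^2]$. By Lemma \ref{approx}, this yields
$$
[f^4]\leq(\alpha-\beta)X+2\alpha^3\beta+O(s^{-1}).
$$

On the other hand, Proposition \ref{squares} gives
$$
\|f\|^2\|f^2\|^2\geq3\|f\|^2\|E(f^2)\|^2\geq3\la f,f^2\ra^2,
$$
that is, $[f^2][f^4]\geq3[f^3]^2$. Combining these inequalities with Lemma \ref{approx}, we obtain
$$
3X^2-\alpha^2(\alpha-\beta)X\leq2\alpha^5\beta+O(s^{-1}).
$$
The left side equals $2\alpha^4(\alpha-\beta)^2+5\alpha^2(\alpha-\beta)\xi+3\xi^2$. Since
$\alpha\geq\frac12$, we conclude that $(\alpha-\beta)^2\leq\alpha\beta+O(s^{-1})$. As
$4\alpha\beta=1-(\alpha-\beta)^2$, this means that $(2\alpha-1)^2\leq\frac15+O(s^{-1})$. Hence
$$
\alpha\leq\frac{5+\sqrt5}{10}+O(s^{-1}).
$$
The bound on the chromatic number follows, because $\frac{10}{5+\sqrt5}=\frac{5-\sqrt5}{2}$.
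\end{proof}

\section{Conclusion}

Together with \cite{CGS2} and \cite{BL}, Theorem \ref{main} shows that the only non-trivial
$m$-ovoids of extremal generalised polygons are the hemisystems of quadrangles. Our proof
uses only the order of the hexagon. No group, field or projective embedding is involved.

We have no reason to believe that the quantitative bounds are sharp. The number of lines is
polynomial in $s$, and so a random set of points meets every line in
$\frac{s+1}{2}+O(\sqrt{s\log s})$ points with high probability. Can the exponent $\frac14$ in
Theorem \ref{deviation} be raised to $\frac12$? And is the size of every coclique
$o(v/s)$ as $s$ grows?

\end{document}
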